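\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\nn}[1]{\|#1\|_\lambda}

\begin{document}

\title{Embedding non-spherical spacelike slices in vacuum spacetimes with Schwarzschild ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical three-geometry is known to embed in every Schwarzschild solution whose mass exceeds a number that can be read off the metric. We extend this to geometries which contain an arbitrary compact core, of any topology, and are spherical only outside it. Such a geometry is, without any change of its metric, a Cauchy surface of a smooth vacuum spacetime which is exactly Schwarzschild outside the core. The mass at each end can be any number above an explicit threshold, and the threshold is sharp when the core has non-negative scalar curvature. The same result removes the central singularities of the spherical embeddings. In particular, Euclidean space is a Cauchy surface of vacuum spacetimes of every positive mass.
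\end{abstract}

\maketitle

\section{Spacelike slices with spherical ends}

A Riemannian three-manifold $(\Sigma,g)$ is a Cauchy surface of a smooth vacuum spacetime exactly when it carries a smooth symmetric tensor $K$ that solves the constraints \cite{cbg}. Let $\cR$ be the scalar curvature of $g$, and put
\begin{equation}
\pi=(\tr K)g-K,\qquad \mu=\tfrac12\left[\cR+(\tr K)^2-|K|^2\right].
\end{equation}
The constraints are $\dv\pi=0$ and $\mu=0$. If only the first holds, $\mu$ is the density of dust at rest in the slice. We pass freely between $\pi$ and $K=\frac12(\tr\pi)g-\pi$. Adding $h$ to $\pi$ changes $\mu$ by
\begin{equation}\label{dmu}
K:h+Q(h),\qquad Q(h)=\tfrac14(\tr h)^2-\tfrac12|h|^2,
\end{equation}
where the colon denotes full contraction.

A spherical metric can be written as $dl^2+R(l)^2d\Omega^2$, and a spherical $K$ has a radial eigenvalue $K_l$ and a double tangential eigenvalue $K_R$. The density and the momentum constraint are then \cite{gom}
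\begin{equation}\label{sph}
\mu=\tfrac12\cR+K_R^2+2K_RK_l,\qquad K_R'={R'\over R}(K_l-K_R).
\end{equation}
In vacuum the Schwarzschild mass is the first integral
\begin{equation}\label{m}
m=f+\tfrac12R^3K_R^2,\qquad f={R\over2}\left[1-R'^2\right],
\end{equation}
so that $m\ge\sup f$. \'O Murchadha and Roszkowski \cite{omr} proved a converse. If $m>f$ everywhere, then
\begin{equation}\label{data}
K_R=\sqrt{2(m-f)\over R^3},\qquad K_l=-{\cR+2K_R^2\over4K_R}
\end{equation}
solve the constraints and embed the geometry in the Schwarzschild solution of mass $m$. We call Eq.~(\ref{data}) the Schwarzschild data of mass $m$. This result has two limitations. The entire geometry has to be spherical. Also, if the geometry has a smooth centre and $m>0$, then $K$ diverges there, so the centre is not embedded.

We consider instead smooth connected geometries made of a compact connected \emph{core} $\cC$ and $n\ge1$ \emph{ends} $\Sigma_1,\dots,\Sigma_n$, attached along the boundary spheres $S_1,\dots,S_n$ of $\cC$. The metric is spherical on a neighbourhood of each closed end, and $l$ increases away from the core. The topology of the core and the metric in its interior are otherwise arbitrary. Define
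\begin{equation}\label{M}
M_i=\max\left\{\sup_{\Sigma_i}f,\ \left(f+{\kappa R^3\over12}\right)\bigg|_{S_i}\right\},\qquad \kappa=\max\{0,-\min_\cC\cR\}.
\end{equation}
We will show that such a geometry embeds smoothly in a vacuum spacetime whose ends are Schwarzschild, with any masses $m_i>M_i$.

The earlier results that we know of do not control both the metric and the mass. For a prescribed non-spherical metric there are the local analytic theorem of Campbell and Magaard (see \cite{adr}), the local hyperbolic method of R\'acz \cite{racz}, and the thin sandwich theorems \cite{bf,adrl,al}, which perturb a reference solution. Gluing theorems \cite{cor,cs,cd} produce exact Schwarzschild or Kerr ends, but they alter the metric. The extensions of McCormick and Wolff \cite{mw} reach the Schwarzschild solution through a region where matter is allowed.

Our proof borrows several ideas. Replacing matter by short gravitational waves goes back to Burnett \cite{bur}; see \cite{hl}, and \cite{tou} for the constraints. In those works the metric oscillates, whereas here it is fixed. The weighted spaces are those of \cite{cor,cd,del}. Lemma 3 is a convex integration in the manner of Nash and Gromov \cite{gro}, which was applied to divergence-free tensors in \cite{dls}. Lemma 4 is modelled on the ring defects of nematic liquid crystals \cite{ter}.

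\section{Embedding slices in a vacuum spacetime}

{\bf Proposition 1:} Let $(\Sigma,g)$ consist of a core and $n$ spherical ends. If $n>1$, assume that $R'>0$ on each $S_i$. For any numbers $m_i>M_i$ there is a smooth solution $K$ of the vacuum constraints on $(\Sigma,g)$ which equals the Schwarzschild data of mass $m_i$ on all of $\Sigma_i$.

Thus $(\Sigma,g)$ is a Cauchy surface of a vacuum spacetime, and a neighbourhood of the interior of $\Sigma_i$ is isometric to part of the Schwarzschild solution of mass $m_i$. We prove a slightly more flexible statement.

{\bf Proposition 2:} Let Schwarzschild data be given on the outer side of each boundary sphere $S_i$ of a core $\cC$, with $K_R=H_i>0$ on $S_i$. Assume that $\cR+6H_i^2>0$ on $\cC$ for every $i$. Assume also that $R'>0$ on every $S_i$, except possibly on one sphere whose $H_i$ is strictly smaller than all the others. Then the data extend to a smooth vacuum solution across $\cC$.

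By Eq.~(\ref{data}), $m_i>M_i$ gives $6H_i^2>\kappa$, so Proposition 1 follows from Proposition 2.

The plan is to fill the core with dust and then trade the dust for waves. The last step needs ellipticity, which holds where $K$ has two positive eigenvalues. This condition cannot always be kept. In vacuum with $\cR\ge0$ it makes the third eigenvalue negative, so that it defines a line field. This line field is radial on $S_i$, and a ball carries no such field. We therefore solve the constraints first in a thin ring, which absorbs the topological obstruction.

\subsection{A weighted estimate}

Let $\Omega$ be a connected domain with compact closure and smooth non-empty boundary. Let $d$ be a smooth function on $\bar\Omega$, positive in $\Omega$, with $d=0$ and $\nabla d\ne0$ on $\partial\Omega$. Put $\psi=e^{-1/d}$ and $(SX)_{ab}=\nabla_{(a}X_{b)}$. Unmarked norms are those of $L^2(\Omega)$. Let $\cX$ be the completion of the compactly supported smooth vector fields in the norm
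\[
\|X\|_\cX^2=\|\psi\nabla X\|^2+\|\psi d^{-2}X\|^2 .
\]
The Killing fields of $\Omega$ are smooth up to the boundary, so they belong to $\cX$.

Let $\cK$ be a compact set of symmetric tensors over $\bar\Omega$, each with at least two positive eigenvalues. Call a smooth field $K$ \emph{$\cK$-elliptic} if it takes values in $\cK$ and if, at each point of $\partial\Omega$, it is either invertible or positive definite on the tangent plane of $\partial\Omega$.

{\bf Lemma 1:} If $K$ is $\cK$-elliptic, there is a compact $\Omega'\subset\Omega$ such that, for all $X\in\cX$ and all functions $N$ with $\psi N\in L^2$,
\begin{equation}\label{gard}
\|X\|_\cX+\|\psi N\|\le C_0\|\psi(SX+NK)\|+C_1\|X\|_{L^2(\Omega')}.
\end{equation}
The constant $C_0$ depends on $K$ only through $\cK$ and $K|_{\partial\Omega}$.

{\bf Proof:} Put $Y=\psi X$, so that $\psi SX=SY-d^{-2}\nabla d\odot Y$, where $\odot$ is the symmetrized product. The symbol is
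\[
(Y,N)\mapsto\zeta\odot Y+NK,\qquad \zeta=i\xi-\tau\nabla d ,
\]
with $\xi$ and $\tau$ real. We claim that it is injective for $\zeta\ne0$, provided that $\tau=0$ or the point lies on $\partial\Omega$.

Suppose that $\zeta\odot Y+NK=0$. If $\tau=0$, restrict to the plane $\xi^\perp$. Since $K$ is positive on some plane, it does not vanish on $\xi^\perp$, and so $N=0$. If $K$ is invertible, then $N=0$ because $\zeta\odot Y$ has rank at most two. If $K$ is positive on the tangent plane of $\partial\Omega$, evaluation on a tangent vector orthogonal to $\xi$ gives $N=0$. In each case $Y=0$ follows. By compactness,
\[
(|\xi|+|\tau|)|Y|+|N|\le c\,|\zeta\odot Y+NK|,
\]
where $c$ depends only on $\cK$ and $K|_{\partial\Omega}$. This persists, with $2c$, in a thin collar of $\partial\Omega$.

Take a partition of unity $\sum\chi_j^2=1$ on balls of radius $\epsilon d$ with bounded overlap. On each ball freeze the coefficients and apply Plancherel's theorem to $(\chi_jY,\chi_j\psi N)$. In the collar we take $\tau=d^{-2}$. Elsewhere we take $\tau=0$ and treat $d^{-2}Y$ as a lower order term. For small $\epsilon$ the errors due to freezing are absorbed by the left side. The derivatives of the $\chi_j$ contribute $C_\epsilon\|d^{-1}Y\|$, which is at most an arbitrarily small multiple of $\|d^{-2}Y\|$ plus a multiple of $\|X\|_{L^2(\Omega')}$. Summing over $j$ gives Eq.~(\ref{gard}). $\Box$

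The same proof works with $N$ and $K$ omitted, and it yields a known right inverse of the divergence \cite{cd,del}. Indeed, by Rellich's theorem $\|\psi SX\|$ is then equivalent to the norm of $\cX$ modulo Killing fields. Let $J\in L^4$ be supported in a fixed compact subset of $\Omega$ and be orthogonal to the Killing fields. The Lax--Milgram theorem gives a unique tensor $BJ=\psi^2SX$, with $X\in\cX$, such that $\dv BJ=J$. Interior elliptic estimates, applied near the boundary on balls of radius comparable to $d^2$, show that
\begin{equation}\label{B}
\|BJ\|_{C^{1/4}}\le C\|J\|_{L^4}.
\end{equation}
They also show that $BJ$ vanishes to infinite order on $\partial\Omega$ and has one more H\"older derivative than $J$. The operator $B$ commutes with the isometries that preserve $\Omega$ and $d$. It applies in particular when $J$ is the divergence of a compactly supported symmetric tensor.

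We also need a formula for waves. Let $\phi$ be a function without critical points, and call a symmetric tensor \emph{transverse} if it annihilates $\nabla\phi$. Let $p(x,\theta)$ be smooth, transverse and periodic in $\theta$, with mean $\bar p=0$. Write $p_\lambda(x)=p(x,\lambda\phi(x))$. Then $\dv p_\lambda=(\dv_xp)_\lambda$. Since $\dv_xp$ has mean zero, one integration in $\theta$ gives a periodic symmetric tensor $G$ with $\partial_\theta G\cdot\nabla\phi=\dv_xp$. Hence
\begin{equation}\label{wave}
\dv p_\lambda=\dv F+J,\qquad F=\lambda^{-1}G_\lambda,\qquad J=-\lambda^{-1}(\dv_xG)_\lambda .
\end{equation}

\subsection{Removing a small density}

Call $K$ a \emph{dust field} on $\Omega$ if it is smooth near $\bar\Omega$, satisfies $\dv\pi=0$, has $\mu=0$ outside $\Omega$, and has $\mu$ equal to $\psi^4$ times a smooth positive function on $\bar\Omega$.

{\bf Lemma 2:} Let $K$ be a $\cK$-elliptic dust field. There is an $\eta>0$, depending on $K$ only through $\cK$ and $K|_{\partial\Omega}$, with the following property. If $\mu\le\eta$, then $K$ can be changed inside $\Omega$ to a smooth vacuum solution.

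{\bf Proof:} {\it The wave.} Since $\partial\Omega$ is not empty, we can fix a function $\phi$ with no critical points on $\bar\Omega$. Let $K^\top$ be the transverse part of $K$. Its norm is bounded below on $\cK$. A hat denotes the two-dimensional trace-free part of a transverse tensor. For transverse $p$ we have $Q(p)=-\frac12|\hat p|^2$, and adding $p$ to $\pi$ changes $K^\top$ to $K^\top-\hat p$.

Fix finitely many smooth symmetric tensor fields $t_j$ such that $\sum t_j\otimes t_j$ is the identity on symmetric tensors. Let $p_j$ be the orthogonal projection of $t_j$ on the plane of transverse tensors orthogonal to $K^\top$. This plane shares a line with the plane of trace-free transverse tensors, so $\sum|\hat p_j|^2\ge1$. Put $a=\sqrt\mu$ and
\[
z=\sum_{j\ge1} p_j\cos j\theta,\qquad v=K^\top/|K^\top|^2,\qquad p=a\alpha z+a^2y(\theta)v .
\]
By Eq.~(\ref{dmu}), $p$ has mean zero and $\pi+p$ has zero density for all $\theta$ if
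\[
y=\tfrac12|\alpha\hat z+ay\hat v|^2-1,\qquad \bar y=0 .
\]
At $a=0$ there is a nondegenerate solution with $\alpha^2=4/\sum|\hat p_j|^2$. The implicit function theorem gives a smooth solution $(\alpha,y)$ for $a\le a_0$, with $|p|\le C_2a$. Both $a_0$ and $C_2$ depend on $K$ only through $\cK$.

Let $K(\theta)$ correspond to $\pi+p$, and $K_\lambda$ to $\pi+p_\lambda$. Choose $\eta\le a_0^2$ so small that $K(\theta)$ still has two positive eigenvalues and $C_0|K(\theta)-K|\le\frac12$. Then Eq.~(\ref{gard}) holds for every $K_\lambda$, with doubled constants.

At a point of $\Omega$ the tensors $K^\top(\theta)=K^\top-\hat p(\theta)$ are not all parallel. Otherwise each $\hat p(\theta)$ would be a multiple of $K^\top$. The mean of $|\hat p|^2$ is $2a^2>0$, so $K^\top$ would be trace-free. But then $\hat z$ is orthogonal to $K^\top$, and it does not vanish identically, which is a contradiction.

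{\it Coercivity.} Let $\Pi_\lambda$ be the pointwise projection orthogonal to $K_\lambda$. We claim that, for all large $\lambda$ and with $C$ independent of $\lambda$,
\begin{equation}\label{coer}
\|X\|_\cX\le C\|\psi\Pi_\lambda SX\|
\end{equation}
whenever $X$ is orthogonal in $\cX$ to the Killing fields. If not, there are such fields $X_\lambda$ of unit norm, with $\lambda\to\infty$ and $\|\psi\Pi_\lambda SX_\lambda\|\to0$. A subsequence converges weakly in $\cX$ and strongly in $L^2_{\rm loc}$. Its limit $X$ is orthogonal to the Killing fields, and $X\ne0$ by Eq.~(\ref{gard}).

Let $q_0$ be a smooth symmetric tensor with compact support in $\Omega$. On transverse tensors let $P_\theta$ be the projection orthogonal to $K^\top(\theta)$. Its mean is invertible, because the $K^\top(\theta)$ are not all parallel. We can therefore choose a transverse tensor $c(x)$ such that
\[
q=q_0-\big(q_0:K(\theta)\big){K^\top(\theta)\over|K^\top(\theta)|^2}+P_\theta c
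\]
has mean $q_0$. Now $q:K(\theta)=0$, so $\int q_\lambda:SX_\lambda\to0$. Also $q-q_0$ is transverse, so $\dv q_\lambda=(\dv_xq)_\lambda$, which converges weakly in $L^2$ to $\dv q_0$. Integration by parts gives $\int X\cdot\dv q_0=0$. Thus $X$ is a Killing field, and this contradiction proves Eq.~(\ref{coer}).

{\it The linear problem.} Suppose that $F/\psi$ and $J/\psi$ lie in $L^2$ and that $J$ is orthogonal to the Killing fields. By Eq.~(\ref{coer}) and the Lax--Milgram theorem, there is a tensor $T(F,J)=\psi^2\Pi_\lambda SX$ with
\begin{equation}\label{lin}
\dv\big(T(F,J)+F\big)+J=0,\qquad \|X\|_\cX\le C(\|F/\psi\|+\|J/\psi\|).
\end{equation}
To estimate derivatives, cover $\Omega$ by coordinate cubes $I$ whose side $r$ is comparable to $d^2$. We take them from finitely many charts with third coordinate $\phi$, in such a way that the doubled cubes lie in $\Omega$ and have bounded overlap. On each doubled cube $\psi$ varies by a bounded factor. Put
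\[
D=(r\partial_1,\,r\partial_2,\,\lambda^{-1}r\partial_3),\qquad \nn{u}^2=\sum_I\sum_{|\beta|\le2}\|\psi^{-1}D^\beta u\|^2_{L^2(I)} .
\]
The changes of chart preserve $\phi$, so the doubled cubes give an equivalent norm, uniformly in $\lambda$. The $D$-derivatives of $K_\lambda$ are bounded independently of $\lambda$.

Apply $D^\beta$ to Eq.~(\ref{lin}), using difference quotients, and test with $D^\beta X$ times a cutoff. G\aa rding's inequality holds on each cube with a uniform constant, by Eq.~(\ref{gard}). Induction on $|\beta|\le2$ gives the Caccioppoli estimate
\[
\|\psi D^\beta\nabla X\|_{L^2(I)}\le C\Big(\|\psi\nabla X\|_{L^2(2I)}+\|\psi r^{-1}X\|_{L^2(2I)}+\sum_{|\gamma|\le2}\|\psi^{-1}D^\gamma(F,J)\|_{L^2(2I)}\Big).
\]
We square and sum over the cubes to get
\begin{equation}\label{T}
\nn{T(F,J)}\le C(\nn F+\nn J).
\end{equation}
Next rescale $I$ to a box of size $1\times1\times\lambda$. On such boxes $W^{2,2}$ is an algebra contained in $L^\infty$, with uniform constants. Since $\psi r^{-3/2}$ is bounded, this gives
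\begin{equation}\label{alg}
\sup|u|\le C\lambda^{1/2}\nn u,\qquad \nn{uu'}\le C\lambda^{1/2}\nn u\nn{u'} .
\end{equation}

{\it The nonlinear problem.} All derivatives of $p(x,\theta)$ are $O(\psi)$. So the fields $F$ and $J$ of Eq.~(\ref{wave}) satisfy $\nn F+\nn J\le C/\lambda$. Moreover $J=\dv(p_\lambda-F)$ is orthogonal to the Killing fields. By Eqs.~(\ref{dmu}) and (\ref{lin}), $\pi+p_\lambda+h$ solves both constraints if
\[
h=W(h)+T\big(W(h)+F,\,J\big),\qquad W(h)=-Q(h)K_\lambda/|K_\lambda|^2 .
\]
By Eqs.~(\ref{T}) and (\ref{alg}), for a suitable $C'$ and large $\lambda$ the right side maps the ball $\nn h\le C'/\lambda$ to itself, with Lipschitz constant $O(\lambda^{-1/2})$. Hence there is a solution, and $\sup|h|=O(\lambda^{-1/2})$.

Fix a large $\lambda$. Since $h$ is small, it is a smooth function of $x$ and of $\Pi_\lambda h=\psi^2\Pi_\lambda SX$. So $\dv h=-\dv p_\lambda$ is a quasilinear strongly elliptic system for $X\in W^{3,2}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$, and $X$ is smooth by Schauder theory. On a cube $I$, rescaled to unit size, $\psi(x_I)^2X/r$ solves such a system with bounds independent of $I$, where $x_I$ is the centre. Its $C^{1,1/2}$ norm is $O(\psi r^{-3/2})$, as are all derivatives of the source. The Schauder estimates give the same bound for all its derivatives. Therefore $h$, like $p_\lambda$, extends smoothly by zero. $\Box$

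\subsection{Making the density small}

Let $e$ be a line, represented by a unit vector, and let $b(K)$ be the minimum of $K(t,t)$ over unit vectors $t\perp e$. Where $\mu\ge0$, we say that $K$ is \emph{adapted} to $e$ if
\begin{equation}\label{adapt}
b>0,\qquad \big(K(e,e)-b\big)L<c_0b^2,\qquad L=|K|+\sqrt\mu .
\end{equation}
Here $c_0>0$ is a universal constant, fixed below. This is an open condition, and it implies that $K$ has two positive eigenvalues. It holds if $K$ has two positive eigenvalues and $e$ is an eigenline of the lowest eigenvalue.

{\bf Lemma 3:} Let the dust field $K$ be adapted on $\bar\Omega$ to a continuous line field. Then there is a compact set $\cK$ of tensors with two positive eigenvalues such that, for every $\eta>0$, one can change $K$ in a compact subset of $\Omega$ to a dust field with values in $\cK$ and with $\mu\le\eta$.

{\bf Proof:} By approximation we may take the line field $e$ to be smooth. Using a fine triangulation, cover $\bar\Omega$ by four open sets $V_0,\dots,V_3$, each a finite disjoint union of sets contained in flow boxes of $e$. On $V_j$ there is a function $\phi$ with $e(\phi)=0$ and $\nabla\phi\ne0$. There is also an orthonormal frame $(e,t,\nu)$ with $\nu$ parallel to $\nabla\phi$.

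Let $b_0(x)$ and $L_0(x)$ be the values of $b$ and $L$ for the given field, and put $\tau=4c_0b_0/L_0$. For $0\le j\le4$ let $\cK_j$ be the compact set defined by
\begin{equation}\label{Kj}
|K|\le A^jL_0,\qquad b\ge\Big(1-{j\over8}\Big)b_0,\qquad K_{ee}-b\le{4+j\over16}\,\tau b_0 ,
\end{equation}
where $A$ is a universal constant and $c_0=A^{-4}/64$. The given field lies in $\cK_0$. We will take $\cK=\cK_4$.

Let $K\in\cK_j$ with $j\le3$, and let $0\le a\le L_0$. We construct a loop of perturbations
\[
k=s\,(e\otimes t+t\otimes e)+u\,(t\otimes t-e\otimes e-\tau\,\nu\otimes\nu)
\]
of $K$ which has mean zero and lowers $\mu$ by exactly $a^2$. The corresponding change of $\pi$ is transverse. The change of $\mu$ is
\[
-2\beta u-u^2-2sK_{et}-s^2,\qquad 2\beta=2\tau K_{tt}-(1-\tau)(K_{ee}-K_{tt}).
\]
Equation (\ref{Kj}) gives $\beta\ge\tau b_0/4$. The change of $\mu$ equals $-a^2$ if
\[
u=u(s)=-\beta+\sqrt{\beta^2+a^2-2sK_{et}-s^2}.
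\]
This function is strictly concave, and $u(0)\ge0$. It takes the value $-\delta$, where $\delta=\tau b_0/64$, at two points $s_-<0<s_+$.

Let $z(\theta)$ be a mollification of the periodic step function of mean zero with values $s_\pm$. By compactness, a single mollifier makes the mean of $u(z)$ negative for all values of the parameters. The mean of $u(\xi z)$ is a strictly concave function of $\xi\in[0,1]$, with zero derivative at $\xi=0$. It is non-negative at $0$ and negative at $1$, so it has exactly one zero. This zero depends continuously on the parameters and is $\xi=0$ when $a=0$. Taking $s=\xi z(\theta)$ gives the required loop. It vanishes when $a=0$, and it satisfies $u\ge-\delta$.

The formulas give $|k|\le C(|K|+a)$ with a universal $C\ge1$. We take $A=2C+2$, so that $|K+k|<A^{j+1}L_0$ and $\tau u\le\tau A^4L_0=b_0/16$. On the plane $e^\perp$ the tensor $k$ is ${\rm diag}(u,-\tau u)$. Hence $b$ decreases by at most $b_0/16$. The quantity $K_{ee}-b$ does not increase when $u\ge0$, and it increases by at most $2\delta=\tau b_0/32$ when $u<0$. So $K+k$ satisfies the inequalities defining $\cK_{j+1}$ strictly.

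Now use a partition of unity to write $\max(\mu-\eta/2,0)=\sum_{j=0}^3a_j^2$, where $a_j$ is continuous and has compact support in $V_j\cap\Omega$. Fix a smooth connected domain $U$ which contains these supports and has $\bar U\subset\Omega$. For $j=0,\dots,3$ in turn, form the loop above from the current $K$ and from $a_j$. Approximate the corresponding change of $\pi$ uniformly by a smooth transverse loop $p$ of mean zero, compactly supported in $V_j\cap U$. Then replace $\pi$ by
\[
\pi+p_\lambda-F-BJ ,
\]
where $F$ and $J$ are given by Eq.~(\ref{wave}) and $B$ is the operator of the domain $U$.

The new tensor is divergence-free. By Eq.~(\ref{B}) the last two terms are uniformly $O(1/\lambda)$. For a close approximation and large $\lambda$, the new $K$ therefore lies in $\cK_{j+1}$, and the density is lowered by $a_j^2$ up to an arbitrarily small error. After four steps the density is unchanged outside $U$, and on $\bar U$ it is arbitrarily close to $\min(\mu,\eta/2)$, which is positive there. $\Box$

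\subsection{A vacuum ring}

On a spherical shell with polar angle $\vartheta$ put $Z=\cos\vartheta\,\partial_l-R^{-1}\sin\vartheta\,\partial_\vartheta$. On a Euclidean shell this is the constant vertical field.

{\bf Lemma 4:} Let $K=Hg$ on a closed spherical shell, where $H>0$ is constant and $\cR+6H^2>0$. One can change $K$ in the interior of the shell, keeping $\dv\pi=0$, so that the following hold.

(a) The density vanishes on a closed solid torus $\mathcal T$ and is positive elsewhere. Just outside $\mathcal T$ it is $e^{-4/d}$ times a smooth positive function, where $d$ is a defining function of $\partial\mathcal T$.

(b) $K$ is invertible on $\partial\mathcal T$.

(c) Off the interior of $\mathcal T$, $K$ is adapted to a continuous line field which is radial on the outer sphere and parallel to $Z$ on the inner sphere.

{\bf Proof:} Write $g=\gamma+\rho^2d\varphi^2$, where $\gamma$ is the metric of a meridian half-plane, and let $E=\rho^{-1}\partial_\varphi$. We use tensors that are invariant under rotation and reflection in $\varphi$. They have the form $\pi=w+qE\otimes E$ with $w$ meridional. Let $P=\tr w$, and let $\hat w$ be the two-dimensional trace-free part of $w$. Then
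\begin{equation}\label{axi}
K=\Big({q\over2}\gamma-\hat w\Big)+{P-q\over2}E\otimes E,\qquad 2\mu=\cR+Pq-{q^2\over2}-|\hat w|^2 .
\end{equation}
Thus $\mu=0$ when $q=q_v(w)=P-(P^2+2\cR-2|\hat w|^2)^{1/2}$. The useful fact is that $q$ enters the momentum constraint undifferentiated:
\begin{equation}\label{hoop}
\dv(qE\otimes E)=-q\,\nabla\rho/\rho .
\end{equation}

We first build a model on the Euclidean plane, with coordinates $y$ and $r=|y|$. Take a small $\epsilon>0$, and take $\Lambda\ge H$ with $|\cR|\le\epsilon^2\Lambda^2$. For small $r_0$ there is a smooth function $\omega(r)\ge H$ with $|r\omega'|\le\epsilon\omega$, equal to $\Lambda$ for $r\le3r_0$ and to $H$ for $r\ge1$. Let $\chi$ be a fixed cutoff, equal to $1$ on $[0,2]$ and to $0$ beyond $3$. Let $w_0$ be the cofactor matrix of the Hessian of
\[
\int_0^r2s\,\omega(s)\,ds+\epsilon\Lambda r_0^{-1}\chi(r/r_0)\,y_1r^2 .
\]
Then $w_0$ is divergence-free. It equals $2\omega(1+O(\epsilon))$ everywhere and equals $2H$ for $r\ge1$. For $r\le2r_0$ we have
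\begin{equation}\label{defect}
-\hat w_0={2\epsilon\Lambda\over r_0}\begin{pmatrix}y_1&y_2\\ y_2&-y_1\end{pmatrix},\qquad q_v(w_0)=O(\epsilon^2\Lambda).
\end{equation}

Choose a point of the meridian section off the axis and inside the shell. Near it use coordinates $y$ equal to $\delta^{-1}$ times normal coordinates for $\gamma$, and a smooth orthonormal frame aligned with the coordinate axes at that point. Let $w_\delta$ have the components $w_0(y)$ in this frame, and put $\pi_\delta=w_\delta+\frac12(\tr w_\delta)E\otimes E$. This equals $2Hg$ outside the tube $r\le1$, whose volume is $O(\delta^2)$. The terms of order $1/\delta$ in $\dv\pi_\delta$ cancel, so $\dv\pi_\delta$ is bounded as $\delta\to0$.

Let $\zeta(r)\in[0,1]$ be smooth, zero exactly for $r\le r_0$, equal to $e^{-4/(r-r_0)}$ just beyond $r_0$, and equal to $1$ for $r\ge3r_0/2$. For a small continuous invariant tensor $h$, write $\pi_\delta+h=w+q_*E\otimes E$ and set
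\[
\pi=w+qE\otimes E,\qquad q=q_*+(1-\zeta)\big(q_v(w)-q_*\big).
\]
By Eq.~(\ref{hoop}), $\dv\pi=0$ is equivalent to
\[
\dv h=J[h],\qquad J[h]=-\dv\pi_\delta+(1-\zeta)\big(q_v(w)-q_*\big)\nabla\rho/\rho .
\]
The field $J[h]$ is a divergence of a tensor supported in the tube. It is bounded and is Lipschitz in $h$ in the supremum norm, uniformly in $\delta$. Let $B$ belong to a fixed invariant solid torus around the tube. By Eq.~(\ref{B}), the map $h\mapsto BJ[h]$ has size and Lipschitz constant $O(\delta^{1/2})$. For small $\delta$ it has a fixed point $h=O(\delta^{1/2})$, and $h$ is smooth because $B$ gains a derivative.

We now check the claims, with $\mathcal T=\{r\le r_0\}$, choosing first $\epsilon$ and then $\delta$ small. Outside the tube $r<3r_0/2$ we have $K=\omega(g+O(\epsilon))$ with $\omega\ge H$. If $\epsilon$ is small in terms of $H$ and $\cR$ alone, then in this region $\mu>0$ and $K$ is adapted to every line. For $r\le2r_0$, Eq.~(\ref{axi}) gives
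\[
2\mu=\zeta\,(q_*-q_v)\Big(P-{q+q_v\over2}\Big),
\]
and the last two factors are positive. This proves (a).

On $r_0\le r\le2r_0$ the eigenvalues of $K$ are $(P-q)/2$ and $q/2\pm2\epsilon\Lambda r/r_0$, up to errors that tend to zero with $\delta$. Here $q_v\le q\le P/2+o(1)$. By Eq.~(\ref{defect}), the lowest eigenvalue is simple and the other two are positive. At $r=r_0$ the lowest is negative, which proves (b).

On this annulus let $e$ be the lowest eigenline. By Eq.~(\ref{defect}) it is meridional and makes half a turn, in the positive sense, around the annulus. Now identify the shell with a Euclidean one. Prescribe $e$ to be radial on the outer arc of the meridian section, and vertical on the inner arc and on the axis. This field also makes half a turn in the positive sense around the boundary of the section. Hence $e$ extends continuously to the region in between. Rotating it about the axis proves (c). $\Box$

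\subsection{Proof of Proposition 2}

Inside $\cC$, next to each $S_i$, we use three successive thin spherical shells. Put $l=0$ on $S_i$.

In the outer shell choose a smooth $\zeta(l)\in[0,1]$ which vanishes exactly for $l\ge0$, equals $e^{4/l}$ for small negative $l$, and equals $1$ near the inner edge. Set
\[
K_l=K_R-(1-\zeta)\,{\cR+6K_R^2\over4K_R},
\]
and integrate the momentum constraint in Eq.~(\ref{sph}) inwards from $K_R=H_i$. The result joins smoothly to the given data, and $\mu=\frac12\zeta(\cR+6K_R^2)$. If the shell is thin, $K_R$ stays close to $H_i$. Then $K_l\le K_R$, so $K$ is adapted to the radial line. Near the inner edge $K=H_i'g$, with a constant $H_i'$ close to $H_i$. Put $H=\min_iH_i'$. We may assume that $\cR+6H^2>0$ on $\cC$, and that $H_i'=H$ at the exceptional sphere if there is one.

In the middle shell apply Lemma 4 to $K=H_i'g$.

In the inner shell, if $H_i'=H$, take $K=Hg$ and the line spanned by $Z$. Otherwise $R'>0$. Let $K_R$ increase outwards from $H$ to $H_i'$, being constant near both edges. Equation (\ref{sph}) then gives $K_l\ge K_R$. Let $\chi(\vartheta)\in[0,1]$ equal $1$ for $\sin\vartheta\le\delta$ and $0$ for $\sin\vartheta\ge2\delta$, and add $c\,\partial_l\otimes\partial_l$ to $\pi$, where $c=\chi(K_l-K_R)$. The radial and tangential eigenvalues of $K$ become $K_l-c/2$ and $K_R+c/2$. So all eigenvalues are at least $H$, which gives $\mu\ge\frac12\cR+3H^2>0$. The tangential eigenvalue is the lowest, and $K$ is a multiple of $g$ near the axis and near the edges. Let $\chi_1\ge0$ be supported in these regions and equal $1$ on the axis and the edges. Then
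\[
\chi_1\cos\vartheta\,\partial_l-R^{-1}\sin\vartheta\,\partial_\vartheta
\]
spans a continuous field of lowest eigenlines, and it equals $Z$ on the edges.

The added tensor has divergence $(\partial_lc+2cR'/R)\partial_l$. This is bounded and is supported in a volume $O(\delta^2)$. By Eq.~(\ref{B}), a correction of size $O(\delta^{1/2})$ within the shell restores $\dv\pi=0$. Before the correction $K$ ranges over a compact set independent of $\delta$. So for small $\delta$ the correction preserves both $\mu>0$ and Eq.~(\ref{adapt}).

On the remainder $\cC'$ of the core put $K=Hg$, which is adapted to every line. The field $Z$ on $\partial\cC'$ points inwards on one hemisphere of each of the $n$ spheres. The Euler characteristic of $\cC'$ is half that of its boundary, and so equals $n$. By Morse's form of the Poincar\'e--Hopf theorem \cite{mor}, a generic extension of $Z$ has total index $n-n=0$. Since $\cC'$ is connected, the zeros can be cancelled, and the line field extends over $\cC'$.

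Let $\Omega$ be the interior of $\cC$ with the $n$ solid tori removed. We have constructed a dust field on $\Omega$ which is adapted to a continuous line field. It is invertible on the boundary tori and tangentially positive on the spheres $S_i$. Take $\cK$ from Lemma 3 and then $\eta$ from Lemma 2. The changes made by Lemma 3 leave $K|_{\partial\Omega}$ fixed, so they do not affect $\eta$. Lemma 3 reduces the density to at most $\eta$, and Lemma 2 removes it. $\Box$

\section{A concrete example}

Let $\Sigma$ be Euclidean space and let the core be a ball of any radius. Then $f=\kappa=0$ and $M=0$. For every $m>0$ we obtain a smooth vacuum solution on the whole of flat $\mathbb R^3$ with
\[
K_R=-2K_l=\sqrt{2m\over R^3}
\]
outside the ball. These are the Painlev\'e--Gullstrand data, whose spherical continuation would run into the singularity. The new solution cannot be spherical, since Eq.~(\ref{m}) at a regular centre would force $m=0$.

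The same applies to any smooth spherical geometry on $\mathbb R^3$ or $S^3$, and any $m>\sup f$. At a centre $f\to0$, so $m>0$. On a small enough ball about the centre the second entry in Eq.~(\ref{M}) is therefore less than $m$. Applying Proposition 2 to each such ball, we find that the embeddings of \cite{omr} can be made nonsingular. The three-geometry is unchanged, and $K$ is changed only in arbitrarily small balls about the centres.

\section{The significance of $\lowercase{m}>M$}

If the data on $\Sigma_i$ are spherical with mass $m_i$, then Eq.~(\ref{m}) gives $m_i\ge\sup_{\Sigma_i}f$. When $\cR\ge0$ on the core, this lower bound equals $M_i$. In that case Proposition 1 is sharp, and the threshold does not depend on the geometry or topology of the core at all.

When $\cR$ is negative somewhere, the second entry in Eq.~(\ref{M}) cannot be dropped, and its coefficient cannot be reduced. Let the core be a geodesic ball of hyperbolic space with $\cR=-6H^2$, $H>0$, and attach any spherical end. Let $K$ be any vacuum solution which is spherical on the end. The Hamiltonian constraint gives $|\tr K|\ge3H$ on the core, so $\tr K$ has one sign there. The field $X=R\,\partial_l$ satisfies $SX=R'g$. If $|S_1|$ is the area of the boundary, the momentum constraint gives
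\[
2R|K_R|\,|S_1|=\left|\int_\cC\pi:SX\right|=2\int_\cC R'\,|\tr K|\ \ge\ 6H\cdot{R|S_1|\over3},
\]
where $R$ and $K_R$ outside the integrals are boundary values. Hence $|K_R|\ge H$ on $S_1$, and $m\ge f+\kappa R^3/12$ there. So $M_1$ is the exact threshold for these geometries too. For a general core with negative scalar curvature somewhere, we claim only that $M_i$ is an upper bound for the threshold.

\section{The marginal case}

The proof uses only the pointwise inequality $m_i>f$ on $\Sigma_i$, together with $m_i>f+\kappa R^3/12$ on $S_i$. So $m_i=M_i$ is also allowed if $M_i$ is an unattained supremum of $f$ and exceeds the second entry in Eq.~(\ref{M}). If $m_i=f$ at some point, the spherical data can already fail to exist \cite{omr}. We do not treat that case.

\section{Superspace and nested domains}

Suppose now that each end is asymptotically flat, in the sense that $R\to\infty$, that $R'>0$ far out, and that $f$ has a finite limit $m_i^0$. This limit is the ADM mass of the metric. Call $(m_1,\dots,m_n)$ \emph{admissible} for $g$ if there is a smooth vacuum $K$ which, outside some compact set, is spherical with these masses.

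{\bf Proposition 3:} (a) Every list of sufficiently large masses is admissible.

(b) If a list with all $m_i>m_i^0$ is admissible, then so is every list with $m_i'\ge m_i$.

(c) If $\cR\ge0$ everywhere, then every list with all $m_i>m_i^0$ is admissible, and no list with some $m_i<m_i^0$ is.

{\bf Proof:} Enlarge the core so that $R'>0$ on the ends. Part (a) is then Proposition 1. We have
\[
f'=\tfrac14R^2R'\,\cR .
\]
If $\cR\ge0$, this shows that $M_i=m_i^0$. Together with Eq.~(\ref{m}), that proves (c).

For (b), we raise one mass at a time. Reversing the sign of $K$ if necessary, we may assume that far out on the end in question it is given by Eq.~(\ref{data}). Since $f$ is bounded and $df/d\ln R=R^3\cR/4$, we have $\limsup R^3\cR\ge0$. On the other hand $R^3K_R^2\to2(m_i-m_i^0)>0$. So there are spheres arbitrarily far out on which $\cR+6K_R^2>0$. Take a thin shell about one of them. Keep the given solution inside the shell, and put the Schwarzschild data of mass $m_i'>m_i$ outside it. Then $K_R$ is strictly smaller on the inner sphere than on the outer one, where $R'>0$. Proposition 2 fills the shell. $\Box$

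Reference \cite{omr} found that the Schwarzschild solutions cover spherical superspace by domains that grow with the mass. Proposition 3 gives the corresponding picture for asymptotically flat geometries that are spherical only near infinity. Each such geometry occurs in vacuum spacetimes of all large masses, and above its ADM mass it continues to occur as the mass increases. For $\cR\ge0$ the threshold is the ADM mass itself.

This does not conflict with the function count in \cite{omr}, which suggests that a single spacetime contains few of the non-spherical geometries. Here only the ends of the spacetime are fixed by the masses, while the gravitational waves in the core are fitted to the given metric.

\begin{thebibliography}{99}
\bibitem{cbg} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. {\bf 14}, 329 (1969).
\bibitem{gom} J. Guven and N. \'O Murchadha, Phys. Rev. D {\bf 52}, 758 (1995).
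\bibitem{omr} N. \'O Murchadha and K. Roszkowski, {\it Embedding spherical spacelike slices in a Schwarzschild solution}, arXiv:gr-qc/0307050.
\bibitem{adr} R. Avalos, F. Dahia and C. Romero, arXiv:1708.05911.
\bibitem{racz} I. R\'acz, {\it Constraints as evolutionary systems}, arXiv:1508.01810.
\bibitem{bf} R. Bartnik and G. Fodor, Phys. Rev. D {\bf 48}, 3596 (1993).
\bibitem{adrl} R. Avalos, F. Dahia, C. Romero and J. H. Lira, J. Math. Phys. {\bf 58}, 102502 (2017).
\bibitem{al} R. Avalos and J. H. Lira, arXiv:1902.05221.
\bibitem{cor} J. Corvino, Commun. Math. Phys. {\bf 214}, 137 (2000).
\bibitem{cs} J. Corvino and R. M. Schoen, J. Differential Geom. {\bf 73}, 185 (2006).
\bibitem{cd} P. T. Chru\'sciel and E. Delay, M\'em. Soc. Math. Fr. {\bf 94} (2003).
\bibitem{mw} S. McCormick and M. Wolff, arXiv:2602.13096.
\bibitem{bur} G. A. Burnett, J. Math. Phys. {\bf 30}, 90 (1989).
\bibitem{hl} C. Huneau and J. Luk, {\it High-frequency solutions to the Einstein equations}, arXiv:2404.07659.
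\bibitem{tou} A. Touati, {\it High-frequency solutions to the constraint equations}, arXiv:2206.13062.
\bibitem{del} E. Delay, Commun. Partial Differential Equations {\bf 37}, 1689 (2012).
\bibitem{gro} J. Nash, Ann. Math. {\bf 60}, 383 (1954); M. Gromov, {\it Partial Differential Relations} (Springer, Berlin, 1986).
\bibitem{dls} C. De Lellis and L. Sz\'ekelyhidi, Ann. Math. {\bf 170}, 1417 (2009).
\bibitem{ter} E. M. Terentjev, Phys. Rev. E {\bf 51}, 1330 (1995).
\bibitem{mor} M. Morse, Amer. J. Math. {\bf 51}, 165 (1929).
\end{thebibliography}

\end{document}
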